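\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[british]{babel}
\usepackage[margin=1.9cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Om}{\Omega}
\newcommand{\Lm}{\Lambda}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Quaternion-K\"ahler harmonic flow of small energy\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}
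\begin{abstract}
We give a short proof of the theorem of Fowdar and S\'a Earp that, on a closed $8$-manifold, the harmonic flow of an $\Sp(2)\Sp(1)$-structure with bounded torsion and small energy exists for all time and converges smoothly to a torsion-free limit. The Sobolev inequality places the initial $4$-form uniformly close to a parallel form, and the maximum principle then controls the flow. No monotonicity formula, $\varepsilon$-regularity or energy gap is needed. The argument also gives the optimal order of the energy threshold for large torsion, and it applies to other structure groups.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of the harmonic flow of $\Sp(2)\Sp(1)$-structures, or quaternion-K\"ahler (QK) structures, on a closed Riemannian $8$-manifold $(M,g)$. The flow is a case of the harmonic flow of $H$-structures of Loubeau and S\'a Earp \cite{LS}, and it was studied in detail by Fowdar and S\'a Earp in \cite{FS}. Their analysis leads to the following result \cite[Theorem 5.8]{FS}: if the initial $4$-form satisfies $|\nabla\Om_0|<\kappa$, and its energy lies below a threshold depending only on $\kappa$ and $g$, then the flow exists for all time and converges smoothly to a torsion-free QK structure. Our purpose is to prove this theorem by elementary means.

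The existing proof follows the theory of the harmonic map heat flow of Chen--Struwe \cite{CS} and Chen--Ding \cite{CD}, as adapted to almost complex structures by He--Li \cite{HL}. A local almost-monotonicity formula is derived in \cite{FS} from a Bianchi-type identity, and the theorem is then deduced from the general theory of Fadel, Loubeau, Moreno and S\'a Earp \cite[Theorem F]{FLMS}. That theory passes through $\varepsilon$-regularity, an energy gap for harmonic structures, and a separate argument for uniqueness of the limit. Its recent extension by Fadel and Loubeau \cite[\S5.3]{FL} takes the same route.

We use the smallness of the energy only at time zero. Together with the gradient bound, it forces $\Om_0$ to be uniformly close to its $L^2$-projection $\sigma$ onto the space of parallel $4$-forms. There is no reason for $\sigma$ to be a QK structure, but this does not matter: $|\Om(t)-\sigma|^2$ is still a subsolution of the heat equation. This one function yields the gradient bound, the vanishing of the torsion in the limit, and the uniqueness of that limit.

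The tools themselves are classical. Control of a harmonic map by a convex function on a small ball of the target goes back to Hildebrandt--Kaul--Widman \cite{HKW} and, for the heat flow, to Jost \cite{Jos}. In the $\mathrm{G}_2$ case, Grigorian \cite{Gri} applies the maximum principle relative to a torsion-free structure, which is assumed to exist. Our derivative estimates use Bernstein's method with the test function of Shi \cite{Shi}, cf.\ also \cite{DGK}. For maps, small-data theorems have also been obtained without monotonicity from heat kernel estimates, cf.\ \cite{KL,Day}. What we add is the observation that the parallel form $\sigma$ can serve as the centre of the small ball, even though no torsion-free structure is known to exist beforehand.

In Section \ref{sec: prelim} we fix notation and construct $\sigma$. In Section \ref{sec: evolution} we write the flow as a semilinear heat equation and differentiate it. Section \ref{sec: long-time} contains the two maximum principle estimates and the proof of the main result, Theorem \ref{thm: main}, with a threshold of order $\kappa^{-6}$. The only fact about the flow that we quote is short-time existence and uniqueness. Finally, Section \ref{sec: torus}, which is not needed for the proof, shows that the order $\kappa^{-6}$ cannot be improved in general.

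\section{Preliminaries on \texorpdfstring{$\Sp(2)\Sp(1)$}{Sp(2)Sp(1)}-structures of small energy}
\label{sec: prelim}

Throughout, $(M^8,g)$ is a closed oriented Riemannian manifold. Compactness is also the setting in which the energy is defined in \cite[\S3.1]{FS}, and that of \cite[Theorem F]{FLMS}. We write $\nabla$ for the Levi-Civita connection, $R$ for its curvature, $\Delta=-\nabla^*\nabla$, and $\|\cdot\|_p$ for the $L^p$-norm on $M$. A constant is called \emph{absolute} if it depends neither on $(M,g)$ nor on the structure under consideration.

\subsection{Intrinsic torsion}

On $\R^8=\mathbb{H}^2$, with its standard hyperk\"ahler triple $\omega_1,\omega_2,\omega_3$, the $4$-form $\Om_\circ=\frac12\sum_i\omega_i\wedge\omega_i$ has stabiliser $\Sp(2)\Sp(1)\subset\SO(8)$. A \emph{QK structure} on $(M,g)$ is a smooth $4$-form $\Om$ which equals $\Om_\circ$, at each point, in some oriented orthonormal frame. In particular $|\Om|$ is an absolute constant. Since the orbit $\SO(8)\cdot\Om_\circ$ is compact, a smooth limit of QK structures is again one.

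Let $A\diamond\alpha$ denote the infinitesimal action of $A\in\Lm^2\cong\mathfrak{so}(8)$ on a $4$-form $\alpha$, and set
\[
D_\Om:\Lm^2\to\Lm^4,\qquad D_\Om A:=A\diamond\Om .
\]
The kernel of $D_\Om$ is $\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$, and we denote its orthogonal complement by $\Lm^2_{15}$. In a parallel frame along a curve, $\Om$ traces a path in the orbit of $\Om_\circ$, so $\nabla_X\Om$ lies in the image of $D_\Om$. The \emph{intrinsic torsion} $T$ and the \emph{energy} $E$ are defined by
\begin{equation}\label{eq: torsion}
\nabla_X\Om=T(X)\diamond\Om\quad\text{with}\quad T(X)\in\Lm^2_{15},
\qquad\quad
E(\Om):=\frac12\int_M|T|^2\,\vol .
\end{equation}
Thus $\Om$ is torsion-free precisely when $\nabla\Om=0$. We shall only need to know that $T$ is polynomial in $\Om$ and linear in $\nabla\Om$.

\begin{lemma}\label{lem: torsion}
There is a polynomial $p$, with absolute coefficients, such that every QK structure satisfies
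\[
T(X)=p(D_\Om^*D_\Om)\,D_\Om^*(\nabla_X\Om).
\]
\end{lemma}
\begin{proof}
In a frame in which $\Om=\Om_\circ$, the operator $D_\Om^*D_\Om$ is a fixed symmetric matrix. Choose $p$ so that $p(\mu)=1/\mu$ for each of its non-zero eigenvalues $\mu$. Then $p(D_\Om^*D_\Om)D_\Om^*D_\Om$ is the identity on $\Lm^2_{15}$, and we apply it to $T(X)$.
\end{proof}

\subsection{Approximation by a parallel form}

\begin{lemma}\label{lem: parallel}
There is a constant $c_0=c_0(M,g)>0$ with the following property. Let $0<\delta\le1\le\kappa$, and let $\Om$ be a QK structure with
\[
|\nabla\Om|\le\kappa\qquad\text{and}\qquad E(\Om)<c_0\,\delta^8\kappa^{-6}.
\]
Then $\|\Om-\sigma\|_\infty\le\delta$ for some parallel $4$-form $\sigma$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the $L^2$-projection of $\Om$ onto the (possibly zero) space of parallel $4$-forms, which is the kernel of $\nabla^*\nabla$, and put $u=\Om-\sigma$. Then $\lambda\|u\|_2^2\le\|\nabla u\|_2^2$, where $\lambda$ is the least positive eigenvalue of $\nabla^*\nabla$ on $4$-forms. Since $\nabla u=\nabla\Om=T\diamond\Om$, the Sobolev embedding $W^{1,2}\subset L^{8/3}$ gives
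\[
\|u\|_{8/3}^2\le S\,E(\Om),\qquad S=S(M,g).
\]
Suppose that $|u(x)|>\delta$ at some point $x$. As $|u|$ is $\kappa$-Lipschitz, we have $|u|\ge\delta/2$ on the ball of radius $r=\delta/(2\kappa)\le1$ about $x$. This ball has volume at least $vr^8$, with $v=v(M,g)>0$, and hence
\[
S\,E(\Om)\ge(\delta/2)^2(vr^8)^{3/4}=2^{-8}v^{3/4}\,\delta^8\kappa^{-6}.
\]
This contradicts the hypothesis if we take $c_0=2^{-8}v^{3/4}/S$.
\end{proof}

\section{Quaternion-K\"ahler harmonic flow: evolution equations}
\label{sec: evolution}

The \emph{QK harmonic flow} is the following equation for a family $\Om(t)$ of QK structures on the fixed manifold $(M,g)$:
\begin{equation}\label{eq: flow}
\partial_t\Om=(\Div T)\diamond\Om,\qquad\Om(0)=\Om_0 .
\end{equation}
Here $\Div T=\sum_i(\nabla_{e_i}T)(e_i)$, for a local orthonormal frame $\{e_i\}$. By \cite[Theorem 1]{LS}, every QK structure $\Om_0$ on $(M,g)$ gives rise to a unique smooth solution of \eqref{eq: flow} on a maximal interval $[0,\tau)$, with $0<\tau\le\infty$. From now on $\Om$ denotes this solution, and we set
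\[
L:=\partial_t-\Delta\qquad\text{and}\qquad w_k:=|\nabla^k\Om|^2\quad\text{for }k\ge1 .
\]
The letter $C$ stands for positive constants which may depend on $g$, on $k$ and on bounds already assumed or established, but not on the point of $M\times[0,\tau)$.

Taking the divergence of $\nabla\Om=T\diamond\Om$, we find $\Delta\Om=(\Div T)\diamond\Om+\sum_iT(e_i)\diamond\nabla_{e_i}\Om$. So \eqref{eq: flow} is the semilinear heat equation
\begin{equation}\label{eq: heat}
L\Om=Q:=-\sum_iT(e_i)\diamond\nabla_{e_i}\Om .
\end{equation}

\begin{lemma}\label{lem: evolution}
There are absolute constants $a,b>0$ such that, on $M\times[0,\tau)$,
\begin{align}
|Q|&\le a\,w_1,\label{eq: Q}\\
Lw_1&\le-w_2+b\,w_1^2+C.\label{eq: w1}
\end{align}
Moreover, if $k\ge2$ and $w_1,\dots,w_{k-1}$ are bounded on $M\times[0,\tau)$, then
\begin{equation}\label{eq: wk}
Lw_k\le-w_{k+1}+C\big(w_k^{3/2}+1\big).
\end{equation}
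\end{lemma}
\begin{proof}
By Lemma \ref{lem: torsion}, $Q$ is a sum of fixed $\SO(8)$-equivariant multilinear maps, each evaluated on two copies of $\nabla\Om$ and some copies of $\Om$. Such maps are parallel and $|\Om|$ is constant, so the Leibniz rule gives
\begin{equation}\label{eq: Leibniz}
|\nabla^kQ|\le a_k\sum_{\substack{j_1+\dots+j_m=k+2\\ m\ge2,\ j_i\ge1}}|\nabla^{j_1}\Om|\cdots|\nabla^{j_m}\Om|
\end{equation}
with absolute constants $a_k$. The case $k=0$ is \eqref{eq: Q}.

By the Ricci identity, $\nabla^k\Delta\Om-\Delta\nabla^k\Om$ is a linear combination of contractions of $\nabla^{k-j}R\otimes\nabla^j\Om$, for $0\le j\le k$. As $g$ does not depend on time, \eqref{eq: heat} yields
\begin{equation}\label{eq: Bochner}
Lw_k=-2w_{k+1}+2\langle\nabla^k\Om,L\nabla^k\Om\rangle
\le-2w_{k+1}+2w_k^{1/2}\Big(|\nabla^kQ|+C\sum_{j=0}^k|\nabla^j\Om|\Big).
\end{equation}
For $k=1$ we obtain, with $c$ absolute,
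\[
Lw_1\le-2w_2+c\big(w_1w_2^{1/2}+w_1^2\big)+C\big(w_1+w_1^{1/2}\big),
\]
and Young's inequality gives \eqref{eq: w1} with $b=c^2/4+c+1$.

Now let $k\ge2$. In \eqref{eq: Leibniz}, no factor has order above $k+1$, and order $k+1$ occurs only in the product $|\nabla\Om||\nabla^{k+1}\Om|$. Every other product has at most two factors of order $k$, since $3k>k+2$, and its remaining factors are bounded. Hence \eqref{eq: Bochner} becomes
\[
Lw_k\le-2w_{k+1}+Cw_k^{1/2}\big(w_{k+1}^{1/2}+w_k+1\big),
\]
and Young's inequality gives \eqref{eq: wk}.
\end{proof}

\section{Quaternion-K\"ahler harmonic flow: long-time existence and convergence}
\label{sec: long-time}

With $a$ and $b$ as in Lemma \ref{lem: evolution}, we fix the absolute constant
\begin{equation}\label{eq: delta}
\delta:=\min\Big\{1,\ \frac1{4a},\ \frac1{\sqrt{132\,b}}\Big\}.
\end{equation}
We show that a solution which comes within $\delta$ of a parallel form stays there, with all derivatives bounded, and we then deduce convergence.

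\subsection{Uniform estimates near a parallel form}

\begin{lemma}\label{lem: trapping}
Let $\sigma$ be a parallel $4$-form with $\|\Om(t_0)-\sigma\|_\infty\le\delta$ for some $t_0\in[0,\tau)$, and set $w_0:=|\Om-\sigma|^2$. Then, for all $t\in[t_0,\tau)$,
\begin{equation}\label{eq: w0}
Lw_0\le-w_1\qquad\text{and}\qquad\|\Om(t)-\sigma\|_\infty\le\|\Om(t_0)-\sigma\|_\infty .
\end{equation}
\end{lemma}
\begin{proof}
Since $\nabla\sigma=0$, we have from \eqref{eq: heat} and \eqref{eq: Q} that
\[
Lw_0=-2w_1+2\langle\Om-\sigma,Q\rangle\le-2\big(1-a|\Om-\sigma|\big)w_1 .
\]
On any interval $[t_0,t_1]$ on which $\|\Om(t)-\sigma\|_\infty\le2\delta$, this gives the first inequality of \eqref{eq: w0}, and the maximum principle then gives the second. In particular $\|\Om(t_1)-\sigma\|_\infty\le\delta$. So there is no first time at which $\|\Om(t)-\sigma\|_\infty$ reaches $2\delta$, and \eqref{eq: w0} holds on all of $[t_0,\tau)$.
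\end{proof}

\begin{proposition}\label{prop: Bernstein}
If $\|\Om_0-\sigma\|_\infty\le\delta$ for some parallel $4$-form $\sigma$, then every $w_k$ is bounded on $M\times[0,\tau)$.
\end{proposition}
\begin{proof}
We argue by induction. Let $k\ge1$ and suppose that $w_0,\dots,w_{k-1}$ are bounded, where $w_0=|\Om-\sigma|^2$. Then there are constants $K,C>0$ such that
\begin{equation}\label{eq: three}
w_{k-1}\le K,\qquad Lw_{k-1}\le-w_k+C,\qquad Lw_k\le-w_{k+1}+\frac{w_k^2}{132K}+C .
\end{equation}
Indeed, for $k=1$ we may take $K=\delta^2$, by \eqref{eq: w0}, \eqref{eq: w1} and \eqref{eq: delta}. For $k\ge2$ we take any bound $K$ for $w_{k-1}$. The second inequality is then Lemma \ref{lem: evolution} at order $k-1$, and the third follows from \eqref{eq: wk}, because $3/2<2$.

Consider $G:=(32K+w_{k-1})\,w_k$. Since $|\nabla w_j|\le2(w_jw_{j+1})^{1/2}$ for all $j\ge0$, we have
\[
2|\langle\nabla w_{k-1},\nabla w_k\rangle|\le8K^{1/2}w_k\,w_{k+1}^{1/2}\le\tfrac12w_k^2+32Kw_{k+1}.
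\]
Combining this with \eqref{eq: three},
\begin{align*}
LG&=(32K+w_{k-1})Lw_k+w_kLw_{k-1}-2\langle\nabla w_{k-1},\nabla w_k\rangle\\
&\le\big(-32Kw_{k+1}+\tfrac14w_k^2+33KC\big)+\big(-w_k^2+Cw_k\big)+\big(\tfrac12w_k^2+32Kw_{k+1}\big)\\
&=-\tfrac14w_k^2+Cw_k+33KC .
\end{align*}
Fix $t_1<\tau$. If the maximum of $G$ on $M\times[0,t_1]$ is attained at a positive time, then $LG\ge0$ at that point, so there $w_k\le C'$, with $C'$ depending only on $K$ and $C$. Therefore
\[
32Kw_k\le G\le\max\Big\{\max_MG(\cdot,0),\ 33KC'\Big\}\qquad\text{on }M\times[0,t_1],
\]
and the right-hand side does not depend on $t_1$.
\end{proof}

\subsection{Convergence to a torsion-free structure}

\begin{proposition}\label{prop: convergence}
If $\|\Om_0-\sigma\|_\infty\le\delta$ for some parallel $4$-form $\sigma$, then $\tau=\infty$, and $\Om(t)$ converges smoothly to a torsion-free QK structure as $t\to\infty$.
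\end{proposition}
\begin{proof}
By Proposition \ref{prop: Bernstein} and \eqref{eq: heat}, all the tensors $\nabla^k\Om$ and $\partial_t\nabla^k\Om$ are bounded on $M\times[0,\tau)$. If $\tau$ were finite, $\Om(t)$ would converge smoothly to a QK structure as $t\to\tau$, and restarting the flow there would extend the solution. Hence $\tau=\infty$.

Integrating the inequality $Lw_0\le-w_1$ over space and time, we get
\[
\int_0^\infty\|\nabla\Om(t)\|_2^2\,dt\le\|\Om_0-\sigma\|_2^2<\infty ,
\]
so $\|\nabla\Om(t_j)\|_2\to0$ along some sequence $t_j\to\infty$. By the Arzel\`a--Ascoli theorem, the family $\{\Om(t)\}_{t\ge0}$ is precompact in $C^\infty$. We may thus assume that $\Om(t_j)$ converges smoothly to a QK structure $\Om_\infty$, and then $\nabla\Om_\infty=0$.

For large $j$, we can now apply Lemma \ref{lem: trapping} to the parallel form $\Om_\infty$, starting at time $t_j$:
\[
\sup_{t\ge t_j}\|\Om(t)-\Om_\infty\|_\infty\le\|\Om(t_j)-\Om_\infty\|_\infty\longrightarrow0\qquad\text{as }j\to\infty .
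\]
So $\Om(t)\to\Om_\infty$ uniformly as $t\to\infty$, and by precompactness the convergence is smooth.
\end{proof}

The theorem of Fowdar and S\'a Earp follows at once, in a quantitative form.

\begin{theorem}[cf.\ {\cite[Theorem 5.8]{FS}}]\label{thm: main}
Let $(M^8,g)$ be a closed oriented Riemannian manifold. There is a constant $\varepsilon_0=\varepsilon_0(M,g)>0$ such that the following holds for every $\kappa>0$. If $\Om_0$ is an $\Sp(2)\Sp(1)$-structure on $(M,g)$ with
\[
|\nabla\Om_0|\le\kappa\qquad\text{and}\qquad E(\Om_0)<\varepsilon_0\min\{1,\kappa^{-6}\},
\]
then the solution of \eqref{eq: flow} exists for all $t\ge0$ and converges smoothly, as $t\to\infty$, to a torsion-free $\Sp(2)\Sp(1)$-structure.
\end{theorem}
\begin{proof}
Take $\varepsilon_0=c_0\delta^8$, with $\delta$ as in \eqref{eq: delta}. Lemma \ref{lem: parallel}, applied with $\max\{1,\kappa\}$ in place of $\kappa$, provides a parallel form $\sigma$ with $\|\Om_0-\sigma\|_\infty\le\delta$. Now apply Proposition \ref{prop: convergence}.
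\end{proof}

\begin{remark}
When $\sigma$ is itself a torsion-free QK structure, Lemma \ref{lem: trapping} and Proposition \ref{prop: convergence} express its stability under smooth isometric perturbations which are small only in $C^0$, within a radius independent of $(M,g)$. By comparison, \cite[Theorem 2.29(ii)]{FLMS} assumes closeness in $C^2$ and concludes that the flow stays close in $C^1$.
\end{remark}

\begin{remark}
We have used nothing about $\Om_\circ$ except that it is a vector in an orthogonal representation of $\SO(8)$. The proof therefore applies to the flow $\partial_t\xi=(\Div T)\diamond\xi$ of $H$-structures on a closed $n$-manifold, $n\ge3$, whenever $H\subset\SO(n)$ is the stabiliser of a tensor or of a tuple of tensors. The only change is in Lemma \ref{lem: parallel}, where $L^{8/3}$ becomes $L^{2n/(n-2)}$ and $\delta^8\kappa^{-6}$ becomes $\delta^n\kappa^{2-n}$. This recovers the small-energy theorems of \cite{HL}, \cite[Theorem F]{FLMS} and \cite[\S5.3]{FL}.
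\end{remark}

\section{Sharpness of the threshold on a flat torus}
\label{sec: torus}

We conclude by testing Theorem \ref{thm: main} on the flat torus $\bT^8=\R^8/\Z^8$. The construction is the one used for other structure groups in \cite{HL,FLMS}: a non-trivial homotopy class is concentrated in a small ball.

\begin{proposition}
There is a constant $A>0$ such that, for all sufficiently large $\kappa$, the flat torus $\bT^8$ carries a QK structure $\Om_0$ with $|\nabla\Om_0|\le\kappa$ and $E(\Om_0)=A\kappa^{-6}$ for which the conclusion of Theorem \ref{thm: main} fails.
\end{proposition}
\begin{proof}
In the standard parallel frame, QK structures on $\bT^8$ are maps into $Y=\SO(8)/\Sp(2)\Sp(1)$, and the torsion-free ones are the constant maps. So the conclusion of Theorem \ref{thm: main} can hold only if $\Om_0$ is null-homotopic.

We have $\pi_7(\Sp(1))\cong\Z_2$ and $\pi_7(\SO(8))\cong\Z\oplus\Z$, cf.\ \cite{Mim}. Hence $\pi_7(\Sp(2)\Sp(1))\to\pi_7(\SO(8))$ is not injective, and the homotopy exact sequence shows that $\pi_8(Y)\ne0$. Represent a non-zero class by a smooth map $\phi:\R^8\to Y$ which is constant outside the unit ball. For $0<r<1/2$, define $\Om_0(x)=\phi(x/r)$ on the fundamental domain $[-\frac12,\frac12]^8$. Then $\|\nabla\Om_0\|_\infty=A_1r^{-1}$ and $E(\Om_0)=A_2r^6$, where $A_1,A_2>0$ depend only on $\phi$, and we choose $r=A_1/\kappa$.

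It remains to check that $\Om_0$ is not null-homotopic. Let $B$ be the standard $7$-skeleton of $\bT^8$, so that $\bT^8/B=S^8$, and consider the exact sequence of based homotopy sets
\[
[\Sigma\bT^8,Y]\longrightarrow[\Sigma B,Y]\longrightarrow\pi_8(Y)\longrightarrow[\bT^8,Y].
\]
By the splitting of the suspension of a product \cite[Proposition 4I.1]{Hat}, $\Sigma B$ is a homotopy retract of $\Sigma\bT^8$. The first arrow is therefore onto, so the last one has trivial kernel, and it sends $[\phi]$ to $[\Om_0]$. Since a based map which is freely null-homotopic is also null-homotopic as a based map, the result follows.
\end{proof}

\end{document}
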